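\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Ring class towers ramified at several primes]{Anticyclotomic $L$-values modulo $\ell$ and Tate--Shafarevich groups in ring class towers ramified at several primes}
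\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an anticyclotomic analogue, for elliptic curves, of Friedman's theorem on class numbers. For any finite set $S$ of good unramified primes and any prime $\ell\notin S$, we determine the $\ell$-adic valuation of the central $L$-value at all but finitely many ring class characters unramified outside $S$ and of order prime to $\ell$. We prove the corresponding indivisibility of Heegner points. It follows that $\ell$-primary Tate--Shafarevich groups, and Iwasawa modules in the definite case, stabilise in these towers. We also obtain anticyclotomic extensions with Galois group an infinite product $\prod_p\Z_p$ over which the Mordell--Weil group is finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$, and let $K$ be an imaginary quadratic field of discriminant $-D$ prime to $N$ and class number $h_K$. Write $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and those dividing $N^-$ are inert. We consider two situations:
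\begin{itemize}
\item the \emph{definite case}, in which $N^-$ is square-free with an odd number of prime factors;
\item the \emph{indefinite case}, in which $N^-=1$.
\end{itemize}
Let $S$ be a finite set of primes not dividing $ND$. The letter $c$ denotes a positive integer whose prime factors lie in $S$. Let $\mathcal O_c$ be the order of conductor $c$ in $K$, let $K[c]$ be its ring class field, and put $G_c=\Gal(K[c]/K)$. Let $\Xi_S$ be the set of primitive $\bar\Q^\times$-valued characters of all the groups $G_c$.

In the definite case, the Jacquet--Langlands correspondence attaches to $E$ a non-constant Hecke eigenfunction $\varphi_E$ on the class set of an Eichler order of level $N^+$ in the definite quaternion algebra of discriminant $N^-$. We scale it so that its values are coprime integers. For $\chi\in\Xi_S$ of conductor $c$, let $P(\chi)\in\Z[\chi]$ be the sum of $\varphi_E$ against $\chi$ over the Gross points of conductor $c$; see \S\ref{gross}. The formula of Gross and Waldspurger, in the form \cite[Theorem 1.2]{CST}, reads
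\begin{equation}\label{GW}
L(E/K,\chi,1)=\Omega\cdot\frac{|P(\chi)|^2}{c\,[\mathcal O_c^\times:\Z^\times]^2},
\end{equation}
where $\Omega>0$ does not depend on $\chi$. In the indefinite case the place of $P(\chi)$ is taken by the Heegner points $y_c\in E(K[c])$, formed with a parametrisation $X_0(N)\to E$ of minimal degree.

The model for the behaviour of these quantities modulo a prime $\ell$ comes from cyclotomic fields. Washington \cite{Wa} showed that the $\ell$-part of the class number is bounded in the cyclotomic $\Z_p$-extension of an abelian field, for $\ell\ne p$. Friedman \cite{Fr} proved the same for the compositum of finitely many such extensions, and deduced that the $\lambda$-invariant at $\ell$ is bounded along it. The anticyclotomic counterpart of Washington's theorem, which is the case $S=\{p\}$, is due to Vatsal \cite{Va1,Va2} and Cornut \cite{Co}. It has been extended to higher weight by Chida--Hsieh \cite{CH}, to Hilbert modular forms by Hung \cite{Hu}, and to CM forms by Burungale--He--Kobayashi--Ota \cite{BHKO} and Burungale--He--Tian--Ye \cite{BHTY}.

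In these works the conductor grows at one prime only. Such a result leaves a finite set of exceptions for each choice of the prime-to-$p$ part of the character, so it does not control conductors $p^aq^b$ with $a$ and $b$ both large. In characteristic zero, Rohrlich \cite{Ro} treated arbitrary finite sets $S$ for curves with complex multiplication by $K$. To our knowledge, the statement modulo $\ell$ that corresponds to Friedman's theorem has remained open. It is our first result. Let $\nu_\ell$ be the largest $\nu$ such that $\varphi_E$ is constant modulo $\ell^\nu$; it is zero if $E[\ell]$ is irreducible.

\begin{theorem}\label{A}
Suppose that we are in the definite case.
\begin{enumerate}
\item Let $\ell\notin S$ be any prime, and extend $\ord_\ell$ to $\bar\Q$. Then $\ord_\ell P(\chi)=\nu_\ell$ for all but finitely many $\chi\in\Xi_S$ of order prime to $\ell$.
\item The primes dividing the norm of some non-zero $P(\chi)$, with $\chi\in\Xi_S$, form a set of density zero.
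\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
Suppose that we are in the indefinite case, that $\ell\notin S$, and that $E[\ell]$ is irreducible. Then for all sufficiently large $c$ and all primitive $\chi:G_c\to\bar\F_\ell^\times$, the element
\[
y_\chi=\sum_{\sigma\in G_c}\sigma y_c\otimes\chi(\sigma)^{-1}\in E(K[c])\otimes\bar\F_\ell
\]
is non-zero.
\end{theorem}

For the applications to Selmer groups we impose the following conditions. They exclude only finitely many $\ell$ if $E$ has no complex multiplication.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item $\ell\ge5$, and $\ell$ does not divide $NDh_K\prod_{p\in S}p(p^2-1)$.
\item $\Gal(\Q(E[\ell])/\Q)\simeq\GL_2(\F_\ell)$.
\item In the definite case, $\ell$ divides neither the modular degree of $E$ nor the integers $(q^2-1)\ord_q(j_E)$ for primes $q\mid N^-$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{C}
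Under Assumption \ref{ass} there is an integer $c_0$, with prime factors in $S$, such that the following hold whenever $c_0\mid c$.
\begin{enumerate}
\item Restriction induces an isomorphism $\Sha(E/K[c_0])[\ell^\infty]\simeq\Sha(E/K[c])[\ell^\infty]$.
\item In the definite case, $\Sel_{\ell^\infty}(E/K[c_0])\simeq\Sel_{\ell^\infty}(E/K[c])$. For this assertion a single $c_0$ works for a set of primes $\ell$ of density one.
\item In the definite case, suppose that $E$ is ordinary at $\ell$, and that $a_\ell(E)\not\equiv\pm1\pmod\ell$ if $\ell$ is inert in $K$. Then
\[
\Sel_{\ell^\infty}(E/K[c_0]F)\simeq\Sel_{\ell^\infty}(E/K[c]F)
\]
for every $\Z_\ell$-extension or $\Z_\ell^2$-extension $F$ of $K$.
\end{enumerate}
\end{theorem}

In particular, in the situation of (3), the cyclotomic and anticyclotomic Iwasawa invariants of $E$ over $K[c]$ are eventually constant. Since $S$ is arbitrary, Theorem \ref{A} can also be iterated.

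\begin{corollary}\label{D}
In the definite case, suppose that $L(E/K,1)\ne0$. Then there is an infinite set of primes $T$ with the following property. If $K_T$ is the compositum of the anticyclotomic $\Z_p$-extensions of $K$ for $p\in T$, then $L(E/K,\chi,1)\ne0$ for every finite order character $\chi$ of $\Gal(K_T/K)$, and $E(K_T)$ is finite.
\end{corollary}

All of this rests on Theorem \ref{main}, a non-vanishing statement for arbitrary functions on the class set of a definite quaternion algebra. Its proof has three parts.
\begin{itemize}
\item A trace argument, going back to Washington and Sinnott \cite{Si} and used in this setting by Vatsal, turns the vanishing of a period into a relation with boundedly many terms.
\item The terms that are linked by Hecke correspondences of bounded degree are collected into a single function. A local computation shows that this function is non-trivial. This extends the treatment of the genus subgroup in \cite{Co,Va2}; compare \cite{CH,Hu}.
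\item The remaining terms are shown to be independent, by means of Ratner's theorem over a product of local fields. For one prime this is due to Cornut and Vatsal \cite{CV}.
\end{itemize}
The last step involves all the growing primes at once. For example, the idele equal to $\sqrt{-D}$ at $q$ and to $1$ elsewhere agrees with a global element at $p$, and with another one at $q$, so neither prime alone separates it from the identity. The joint equidistribution theorems of Khayutin \cite{Kh} and Aka--Luethi--Michel--Wieser \cite{ALMW} concern bounded conductors and distinct quaternion algebras respectively, and do not cover this situation. Our argument is ineffective: it gives no bound for the exceptional conductors.

\section{Unipotent orbits and their density theorem}\label{dyn}

This section is purely dynamical. We use the linearisation method of Dani--Margulis \cite{DM}, as applied to expanding translates by Shah \cite{Sh}. The quotients involved are compact, which allows a short direct treatment.

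\subsection{The statement}
Let $B$ be a definite quaternion algebra over $\Q$. Write $\hat B^\times$ for its group of finite ideles, and $B^1$, $\hat B^1$ for the elements of reduced norm one. Let $P$ be a non-empty finite set of primes at which $B$ is split, and fix isomorphisms $B_p\simeq M_2(\Q_p)$ for $p\in P$. Put $\Q_P=\prod_{p\in P}\Q_p$ and $G=\SL_2(\Q_P)$. We write $x_P$ and $x^P$ for the components of an idele at $P$ and away from $P$. For $s\in\Q_P$ and $m=(m_p)\in\Z^P$, set
\[
u(s)=\begin{pmatrix}1&0\\ s&1\end{pmatrix},\qquad d_m=\bigl(\diag(p^{-m_p},p^{m_p})\bigr)_{p\in P},\qquad U=u(\Q_P).
\]
Fix $e\ge0$ and let $I=\prod_{p\in P}I_p$, where $I_p=p^e\Z_p$, with its Haar probability measure.

\begin{theorem}\label{density}
Let $\delta_1,\dots,\delta_r\in\hat B^\times$ satisfy
\begin{equation}\label{irr}
\delta_{i,P}\delta_{j,P}^{-1}\notin B^\times\Q_P^\times\qquad(i\ne j).
\end{equation}
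Let $W\subset\hat B^\times$ be an open compact subgroup, and let $z_i\in\delta_i\hat B^1$. If $\min_pm_p$ is large enough, there is $s\in I$ such that $\delta_iu(s)d_m\in B^1z_iW$ for all $i$.
\end{theorem}

After shrinking $W$ we may assume that $W=W_PW^P$. The groups
\[
\Gamma_i=\{\delta_{i,P}^{-1}b\,\delta_{i,P}: b\in B^1,\ (\delta_i^P)^{-1}b\,\delta_i^P\in W^P\}
\]
are cocompact lattices in $G$. Let $G$ act diagonally on the right on $X=\prod_i\Gamma_i\backslash G$, and let $x_0\in X$ be the identity coset.

\subsection{Orbit closures}
We use the following consequence of the work of Ratner \cite{Ra} and Margulis--Tomanov \cite{MT}, in the form given by Tomanov \cite[Theorem 1]{To}. Let $\mathbf G=(B^1)^r$, let $\Lambda$ be a $P$-arithmetic lattice in $\mathbf G(\mathbb R\times\Q_P)$, and let $V$ be a subgroup generated by one-parameter unipotent subgroups. Then the closure of $\Lambda gV$ is $\Lambda Lg$, where $L$ contains $gVg^{-1}$ and has finite index in $\mathbf L(\mathbb R\times\Q_P)$ for a connected $\Q$-subgroup $\mathbf L\subset\mathbf G$. The group $\mathbf G(\mathbb R\times\Q_P)$ has no proper subgroup of finite index, so the orbit is dense if $\mathbf L=\mathbf G$.

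For $i\ne j$ and $b\in B^\times$, consider the double coset
\[
C=C(i,j,b)=\Gamma_i\,\delta_{i,P}^{-1}b\,\delta_{j,P}\,\Gamma_j\subset\GL_2(\Q_P).
\]
Since $B^\times$ commensurates the $P$-arithmetic subgroups of $B^1$, this is a finite union of cosets of $\Gamma_i$. It is therefore closed and discrete. Define
\[
Z_C=\{(\Gamma_kg_k)_k\in X: g_i^{-1}Cg_j\text{ meets }\Q_P^\times U\}.
\]

\begin{lemma}\label{closure}
If $x\in X$ lies in none of the countably many sets $Z_C$, then $xU$ is dense in $X$.
\end{lemma}

\begin{proof}
Let $x=(\Gamma_kg_k)_k$ and $h_k=\delta_{k,P}g_k$, and suppose that $xU$ is not dense. Conjugating the $k$-th factor by $\delta_{k,P}$ and applying the theorem just quoted, we find a proper connected $\Q$-subgroup $\mathbf L$ such that $(h_kuh_k^{-1})_k\in\mathbf L(\Q_P)$ for all $u\in U$.

Let $B_0$ be the simple Lie algebra of quaternions of trace zero. Since $B$ is definite, a non-zero proper subalgebra of $B_0$ is a line spanned by an element of non-zero norm. Such a line contains no non-zero nilpotent element over $\Q_p$. Hence $\operatorname{Lie}\mathbf L\subset B_0^r$ surjects onto each factor.

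A subalgebra of a product of simple Lie algebras which surjects onto every factor and every pair of factors is the whole product. So, by Goursat's lemma, the image of $\operatorname{Lie}\mathbf L$ in some pair $(i,j)$ is the graph of an automorphism of $B_0$. This automorphism is conjugation by some $b\in B^\times$. It follows that $h_i^{-1}bh_j$ centralises $U$. Thus it lies in $\Q_P^\times U$, and $x\in Z_{C(i,j,b)}$.
\end{proof}

\subsection{Limit measures}
Let $\mu_m$ be the image of the measure on $I$ under $s\mapsto x_0u(s)d_m$. Let $\mu$ be a weak limit of these measures along a sequence with $\min_pm_p\to\infty$. It is a probability measure on the compact space $X$. It is invariant under $U$, because $u(s)d_mu(y)=u\bigl(s+(p^{2m_p}y_p)_p\bigr)d_m$.

\begin{proposition}\label{null}
We have $\mu(Z_C)=0$ for every $C=C(i,j,b)$.
\end{proposition}

\begin{proof}
All elements of $C$ have the same determinant $\nu$. For $R,\varepsilon>0$, let $\mathcal B(R,\varepsilon)$ be the set of $M\in\GL_2(\Q_P)$ of determinant $\nu$ such that, at every $p\in P$,
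\[
|M_{21}|_p\le R,\qquad |M_{12}|_p\le\varepsilon,\qquad |M_{11}-M_{22}|_p\le\varepsilon.
\]
This set is compact, and open among the matrices of determinant $\nu$. Let $O(R,\varepsilon)\subset X$ be the open set on which $g_i^{-1}Cg_j$ meets $\mathcal B(R,\varepsilon)$. Then $Z_C\subset\bigcup_{R\in\mathbb N}\bigcap_\varepsilon O(R,\varepsilon)$. Fix $R$ and $T>1$, and choose $\varepsilon$ with $T^2R\varepsilon\le1$. Put $\mathcal B=\mathcal B(R,\varepsilon)$ and $\mathcal B'=\mathcal B(TR,T\varepsilon)$. For $\gamma\in C$ put
\[
M_\gamma(s)=d_m^{-1}u(-s)\,\gamma\,u(s)d_m .
\]

\emph{Step 1. There is $N_0$, depending only on $C$, such that $g^{-1}Cg'\cap\mathcal B'$ has at most $N_0$ elements for all $g,g'\in G$.} Since $TR\cdot T\varepsilon\le1$, a diagonal element of $G$ conjugates $\mathcal B'$ into the fixed compact set defined by $\det M=\nu$, $|M_{12}|_p,|M_{21}|_p\le p^2$ and $|M_{11}-M_{22}|_p\le1$. We absorb this element into $g$ and $g'$. By cocompactness of $\Gamma_i$ and $\Gamma_j$ we may then take $g$ and $g'$ in a fixed compact set. The claim follows because $C$ is closed and discrete.

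\emph{Step 2. If $\min_pm_p$ is large, no $\gamma\in C$ satisfies $M_\gamma(I)\subset\mathcal B'$.} At $p$, the lower left entry of $M_\gamma(s)$ is
\[
p^{-2m_p}\bigl(\gamma_{21}+(\gamma_{22}-\gamma_{11})s_p-\gamma_{12}s_p^2\bigr).
\]
If it is bounded by $TR$ on $I_p$, then $|\gamma_{21}|_p$, $|\gamma_{12}|_p$ and $|\gamma_{11}-\gamma_{22}|_p$ are $O(p^{-2m_p})$. If this holds for all $p\in P$, then $\gamma$ lies in a fixed compact set, and hence in a fixed finite subset of $C$. For $\min_pm_p$ large it follows that $\gamma\in\Q_P^\times$. This contradicts \eqref{irr}.

\emph{Step 3. If $M_\gamma(I)\not\subset\mathcal B'$, then}
\begin{equation}\label{good}
\vol\{s\in I:M_\gamma(s)\in\mathcal B\}\le 2(\max P)\,T^{-1/2}\vol\{s\in I:M_\gamma(s)\in\mathcal B'\}.
\end{equation}
The two sets are $\prod_p\{f_p\le1\}$ and $\prod_p\{f_p\le T\}$, where $f_p:I_p\to\mathbb R$ is the maximum of three positive multiples of absolute values of polynomials of degree at most two. By hypothesis $\sup f_p>T$ for some $p$, and it suffices to treat that factor.

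Let $J$ be a maximal ball contained in $\{f_p\le T\}$. The next larger ball $J'$ is contained in $I_p$, and $\sup_{J'}f_p>T$. Let $\rho$ be the radius of $J'$. By Lagrange interpolation, $J'\cap\{f_p\le1\}$ cannot contain three points at mutual distance at least $T^{-1/2}\rho$. Its volume is therefore at most $2T^{-1/2}\vol J'=2pT^{-1/2}\vol J$. The maximal balls $J$ partition $\{f_p\le T\}$, and summing over them gives \eqref{good}.

Now sum \eqref{good} over $\gamma\in C$. Steps 1 and 2 give
\[
\mu_m(O(R,\varepsilon))\le2(\max P)\,N_0\,T^{-1/2}
\]
for $\min_pm_p$ large. The same bound holds for $\mu$, since $O(R,\varepsilon)$ is open. As $T$ is arbitrary, $\bigcap_\varepsilon O(R,\varepsilon)$ has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The support of any limit $\mu$ is closed and $U$-invariant. By Lemma \ref{closure} and Proposition \ref{null} it contains a point with dense orbit, so it equals $X$. Hence any non-empty open subset of $X$ has positive $\mu_m$-measure once $\min_pm_p$ is large. The set of $(\Gamma_ig_i)_i$ such that $\delta_ig_i\in B^1z_iW$ for all $i$ is open, and it is non-empty by strong approximation.
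\end{proof}

\section{Toric periods modulo $\ell$}

\subsection{Gross points}\label{gross}
Let $B$ be a definite quaternion algebra containing $K$ and split at every prime of $S'=S\cup\{q:q\mid D\}$. Write $\mathcal O_K=\Z+\Z\omega$. For $q\in S'$ identify $B_q$ with $\End_{\Q_q}(K_q)$ in such a way that $K_q$ acts by multiplication, and then with $M_2(\Q_q)$ by means of the basis $(1,\omega)$. Fix an open compact subgroup
\[
W=W^{S'}\times\prod_{q\in S'}\GL_2(\Z_q)\subset\hat B^\times
\]
containing $\hat{\mathcal O}_K^\times$, and put $X_W=B^\times\backslash\hat B^\times/\hat\Q^\times W$. We call a function on $\hat B^\times$ \emph{degenerate} if it is invariant under $\hat B^1$.

The main example is $W=\hat R^\times$, where $R$ is an Eichler order of level prime to $S'$ containing $\mathcal O_K$, and the identifications are chosen so that $R_q=\End(\mathcal O_{K,q})$. The reduced norm maps $\hat R^\times$ onto $\hat\Z^\times$, so in this case the degenerate functions on $X_W$ are the constants.

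Put $\alpha_q=\diag(1,q)\in B_q^\times$. For $c=\prod p^{n_p}$ put $a_c=\prod\alpha_p^{n_p}$. Let $U_{q,n}$ be the image of $(\Z_q+q^n\mathcal O_{K,q})^\times$ in $K_q^\times/\Q_q^\times$. We identify $G_c$ with $\hat K^\times/K^\times\hat\Q^\times\hat{\mathcal O}_c^\times$. A character of $G_c$ is primitive when it is non-trivial on $U_{p,n_p-1}$ for each $p\mid c$. For $n\ge2$ we have
\begin{equation}\label{cyclic}
U_{p,n}\simeq\Z_p,\qquad U_{p,n}^{\,p}=U_{p,n+1}.
\end{equation}

The Gross points of conductor $c$ are the classes of $ta_c$ in $X_W$, for $t\in G_c$. For a function $\varphi$ on $X_W$ and a character $\chi$ of $G_c$, set
\[
P(\varphi,\chi)=\sum_{t\in G_c}\chi(t)\varphi(ta_c).
\]
The period of the introduction is $P(\chi)=P(\varphi_E,\chi)$.

The torus is related to the unipotent group of \S\ref{dyn} by a matrix identity. For $s\in q\Z_q$ and $n\ge0$,
\begin{equation}\label{torus}
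(1+s\omega)\,\alpha_q^n=u(s)\,\alpha_q^n\,\kappa=\alpha_q^n\,u(s/q^n)\,\kappa,\qquad
\kappa=\begin{pmatrix}1&-q^ns\,\mathrm N(\omega)\\0&\mathrm N(1+s\omega)\end{pmatrix}.
\end{equation}
Note that $\kappa\equiv1\pmod s$.

\subsection{Local operators}
Let $q\in S'$. Let $V$ be a smooth representation of $\mathrm{PGL}_2(\Q_q)$ over $\bar\F_\ell$ with no non-zero vector fixed by $\SL_2(\Q_q)$, and let $v\ne0$ be fixed by $\GL_2(\Z_q)$. Recall that $\SL_2(\Z_q)$ and $u(q^{-1}\Z_q)$ generate $\SL_2(\Q_q)$. In particular, no non-zero vector of $V$ is fixed by the stabilisers of two adjacent vertices of the Bruhat--Tits tree.

\begin{lemma}\label{local}
The following vectors are non-zero.
\begin{enumerate}
\item $\sum_{j\bmod q^r}\xi(j)\,u(j/q^r)v$, where $q\ne\ell$, $r\ge1$ and $\xi$ is a faithful character of $\Z/q^r\Z$.
\item $\sum_{t\in U_{q,0}/U_{q,n}}\chi(t)\,t\alpha_q^nv$, where $q\nmid\ell D$, $n\ge1$, and $\chi$ is a character of $U_{q,0}/U_{q,n}$ which is non-trivial on $U_{q,n-1}$.
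\item $v\pm\varpi v$, where $q\mid D$ and $\varpi$ is a uniformiser of $K_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Decompose $v$ into eigenvectors for the cyclic group $u(q^{-r}\Z_q)/u(\Z_q)$. The diagonal matrices of $\GL_2(\Z_q)$ fix $v$ and permute the faithful characters transitively. So if one faithful component of $v$ vanishes, they all do. Then $v$ is fixed by $u(q^{-1}\Z_q)$, which is impossible.

(2) Suppose first that $n=1$. The translates of $\alpha_qv$ under $\GL_2(\Z_q)$ are vectors $v_x$ indexed by $x\in\mathbb P^1(\F_q)$. Our sum is $\sum_xf(x)v_x$ for a non-constant function $f$. Suppose that it vanishes. The relations among the $v_x$ form a module over $\GL_2(\F_q)$. Some unipotent subgroup does not fix $f$, and projecting to one of its eigenspaces gives a relation whose coefficients are a non-trivial additive character of the affine line. Using the torus we obtain all such characters, and hence $v_0=v_1$. By double transitivity all the $v_x$ are equal. Then $\alpha_qv$ is fixed by the stabilisers of two adjacent vertices, a contradiction.

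Now let $n\ge2$. Put $f(s)=\chi(1+s\omega)$ for $s\in q\Z_q/q^n\Z_q$. Then $f(s+q^{n-1}j)=\zeta^jf(s)$ for a primitive $q$-th root of unity $\zeta$. By \eqref{torus}, the part of our sum with $t\in U_{q,1}$ is
\[
w=\sum_sf(s)\,u(s)\alpha_q^nv=\alpha_q^n\sum_sf(s)\,u(s/q^n)v .
\]
The function $f$ has a non-zero Fourier coefficient at some faithful character, so $w\ne0$ by (1).

The vector $u(s)\alpha_q^nv$ corresponds to the point $(1:s)$ of $\mathbb P^1(\Z/q^n\Z)$. For $Y\in M_2(\Z_q)$, the matrix $1+q^{n-1}Y$ sends this point to $(1:s+q^{n-1}Y_{21})$. Thus $w$ is an eigenvector for $1+q^{n-1}M_2(\Z_q)$, with character $Y\mapsto\zeta^{-Y_{21}}$. For $t\in U_{q,0}$, the kernel of the character of $tw$ consists of those $Y$ which preserve the line spanned by $t$ in $\mathcal O_K/q$. These characters are distinct for distinct $t\in U_{q,0}/U_{q,1}$. Hence the full sum, which is $\sum_{t\in U_{q,0}/U_{q,1}}\chi(t)\,tw$, is non-zero.

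(3) The lattices $\mathcal O_{K,q}$ and $\varpi\mathcal O_{K,q}$ define adjacent vertices.
\end{proof}

We apply the lemma to the space $\mathcal V$ of smooth $\bar\F_\ell$-valued functions on $B^\times\backslash\hat B^\times/\hat\Q^\times$ modulo the degenerate ones, with the action by right translation. This space has no non-zero vector fixed by $\SL_2(\Q_q)$, for $q\in S'$. Indeed, if the class of $\psi$ is fixed, then $g\mapsto g\psi-\psi$ is a homomorphism on the perfect group $\SL_2(\Q_q)$. So $\psi$ itself is fixed, and it is degenerate by strong approximation.

\subsection{The non-vanishing theorem}
For a finite field $k$ whose characteristic is not in $S$, put
\[
m(k)=\max_{p\in S}\ord_p\bigl(|k|^{2(p-1)}-1\bigr).
\]

\begin{theorem}\label{main}
Fix $B$, $W$, $S$ and an integer $m_0$. There is a constant $C$ with the following property. Let $k$ be a finite field of characteristic $\ell\notin S$ with $m(k)\le m_0$, let $\varphi:X_W\to k$ be non-degenerate, and let $\chi:G_c\to\bar k^\times$ be primitive with $c>C$. Then $P(\varphi,\chi)\ne0$.
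\end{theorem}

\begin{proof}
Suppose that there is a sequence of counterexamples $(k,\varphi,\chi)$ with $c=\prod p^{n_p}\to\infty$. We pass to subsequences freely. We may thus assume that $n_p\to\infty$ for $p$ in a non-empty subset $P\subset S$, and that $n_q$ is constant for $q\notin P$. Here $n_q=0$ for $q\notin S$.

\emph{Step 1: the Galois group.} Put
\[
\mathcal G=\hat K^\times\Big/K^\times\hat\Q^\times\prod_{q\notin P}U_{q,n_q}.
\]
The map $\prod_{p\in P}U_{p,0}\to\mathcal G$ has finite kernel and cokernel. Hence $\mathcal G\simeq\Delta\times\prod_{p\in P}\Z_p$ with $\Delta$ finite. By \eqref{cyclic}, for large $n$ the group $U_{p,n}$ maps isomorphically onto an open subgroup of the factor $\Z_p$. Far enough in the sequence we therefore have $G_c=\Delta\times\prod_{p\in P}C_p$, where $C_p$ is a cyclic $p$-group. Since $\chi$ is primitive, it is faithful on each $C_p$.

Let $T_q$ be the maximal compact subgroup of $K_q^\times/\Q_q^\times$. It equals $U_{q,0}$ if $q\nmid D$, and $U_{q,0}\cup\varpi U_{q,0}$ if $q\mid D$. Since $K^\times\cap\Q_p^\times=\Q^\times$, the finite group
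\[
\Delta_0=\prod_{q\notin P}T_q/U_{q,n_q}
\]
embeds in $\Delta$. Choose ideles $\delta_1,\dots,\delta_r\in\hat K^\times$ representing $\Delta/\Delta_0$.

We claim that they satisfy \eqref{irr}. Let $\delta=\delta_i\delta_j^{-1}$, and suppose that $\delta_P\in b\,\Q_P^\times$ with $b\in B^\times$. Then $b$ commutes with $K$, so $b\in K^\times$. After changing the representative we have $\delta_P=1$. Some power of $\delta$ lies in $x\,\hat\Q^\times\prod_{q\notin P}U_{q,n_q}$ with $x\in K^\times$, and looking at a prime of $P$ shows that $x\in\Q^\times$. Hence $\delta_q\in T_q$ for all $q\notin P$. So $\delta\in\Delta_0$ and $i=j$.

\emph{Step 2: taking a trace.} Let $k'$ be obtained from $k$ by adjoining the roots of $X^M-1$, where $M=2|\Delta|\prod_{p\in P}p$. Write $p^{r_p}$ for the order of $\mu_{p^\infty}(k')$. Then $r_p\ge1$ for $p\in P$, and $r_2\ge2$ if $2\in P$. Moreover $r_p\le m_0+\ord_p[k':k]$ is bounded, so we may assume that it is constant.

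For $j\ge r_p$, the Galois group of $k'(\mu_{p^j})/k'$ is the $p$-group $(1+p^{r_p}\Z_p)/(1+p^j\Z_p)$. Hence $[k'(\chi):k']$ is prime to $\ell$. If $\chi(t)\notin k'$, then some automorphism over $k'$ multiplies $\chi(t)$ by a primitive $p$-th root of unity, for some $p\in P$. In that case the trace of $\chi(t)$ to $k'$ is zero. The elements $t$ with $\chi(t)\in k'$ form the subgroup
\[
H=\Delta\times\prod_{p\in P}U_{p,n_p-r_p}/U_{p,n_p}.
\]
Taking the trace of the equation $\chi(g)^{-1}P(\varphi,\chi)=0$, we obtain
\begin{equation}\label{short}
\sum_{h\in H}\chi(h)\varphi(gha_c)=0\qquad\text{for all }g\in\hat K^\times.
\end{equation}

\emph{Step 3: collecting terms.} For $n_p\ge2r_p$, the map $j\mapsto1+p^{n_p-r_p}j\omega$ identifies $\Z/p^{r_p}\Z$ with $U_{p,n_p-r_p}/U_{p,n_p}$. Under it $\chi$ becomes a faithful character $\xi_p$. Define
\[
\psi=\prod_{p\in P}\Bigl(\sum_{j\bmod p^{r_p}}\xi_p(j)\,u(j/p^{r_p})\Bigr)\prod_{q\in S'\setminus P}\Bigl(\sum_{t\in T_q/U_{q,n_q}}\chi(t)\,t\alpha_q^{n_q}\Bigr)\varphi .
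\]
With $a'=\prod_{p\in P}\alpha_p^{n_p}$, the identity \eqref{torus} turns \eqref{short} into
\begin{equation}\label{shorter}
\sum_{i=1}^r\chi(\delta_i)\,\psi(g\delta_ia')=0\qquad\text{for all }g\in\hat K^\times.
\end{equation}
Each factor in the definition of $\psi$ is the identity or one of the operators of Lemma \ref{local}, and it preserves sphericity at the other primes. Applying that lemma to $\mathcal V$ one prime at a time, we see that $\psi$ is non-degenerate.

The function $\psi$ is a linear combination of translates of $\varphi$ by elements of a fixed finite set. It is therefore invariant under an open compact subgroup $W_1$ which does not vary along the sequence. Fix a prime $q_0\mid D$. We may take $W_1$ to contain an Iwahori subgroup at $q_0$ and, for some $e\ge1$, the principal congruence subgroups of level $p^e$ at all $p\in P$.

We may assume that $n_p=2m_p+\epsilon_p$ with $\epsilon_p\in\{0,1\}$ constant. Put $a''=\prod_{p\in P}\alpha_p^{\epsilon_p}$, so that $a'=d_ma''$ modulo the centre. The function $\psi'(x)=\psi(xa'')$ is non-degenerate and invariant under $W_2=a''W_1a''^{-1}$. Replace $g$ in \eqref{shorter} by $g\cdot(1+s_p\omega)_{p\in P}$, where $s\in I=\prod_{p\in P}p^e\Z_p$. Using \eqref{torus} again, we get
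\begin{equation}\label{final}
\sum_{i=1}^r\chi(\delta_i)\,\psi'\bigl(g\delta_iu(s)d_m\bigr)=0\qquad(g\in\hat K^\times,\ s\in I).
\end{equation}

\emph{Step 4: independence.} There are $z\in\hat B^\times$ and $z'\in z\hat B^1$ with $\psi'(z)\ne\psi'(z')$. Since $B^\times\backslash\hat B^\times/W_2$ is finite, we may assume that $z$ and $z'$ do not vary along the sequence. As $q_0$ ramifies in $K$, class field theory gives
\[
\hat\Q^\times=\Q_{>0}^\times\cdot\mathrm N(\hat K^\times)\cdot\Z_{q_0}^\times .
\]
The reduced norms of $B^\times$ fill out $\Q_{>0}^\times$, and those of $W_2$ include $\Z_{q_0}^\times$. So, after multiplying $z$ and $z'$ on the left by an element of $B^\times$ and on the right by an element of $W_2$, we have $z,z'\in g\delta_1\hat B^1$ for some $g\in\hat K^\times$.

The ideles $g\delta_i$ still satisfy \eqref{irr}. Apply Theorem \ref{density} to them twice, with the targets $(z,g\delta_2,\dots,g\delta_r)$ and $(z',g\delta_2,\dots,g\delta_r)$. Far enough in the sequence this produces two instances of \eqref{final} in which the terms with $i\ge2$ agree. Subtracting them gives $\psi'(z)=\psi'(z')$, a contradiction.
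\end{proof}

\section{Selmer groups over ring class fields}

In this section $\ell$ satisfies Assumption \ref{ass}. We adapt the descent arguments of Kolyvagin, Bertolini--Darmon \cite{BD1,BD2} and Longo--Vigni \cite{LV}, so that the hypotheses bear on a single character and not on the whole field $K[c]$.

Put $H=K[c]$; its degree over $K$ is prime to $\ell$. Let $\chi:G_c\to\bar\F_\ell^\times$ be primitive. For an $\F_\ell[G_c]$-module $M$, write $M^\chi$ for the $\chi$-eigenspace in $M\otimes\bar\F_\ell$. For a prime $v$ of $K$ write $H_v=H\otimes_KK_v$. Then $H^1(H_v,E[\ell])^\chi=H^1(K_v,E[\ell]\otimes\chi^{-1})$.

\subsection{Local cohomology}

\begin{lemma}\label{frob}
Let $v$ be a prime of $K$ above a split prime outside $S$. If $\chi(v)^{\ell^2-1}=1$, then $c$ is bounded in terms of $K$, $S$, $v$ and $m(\F_\ell)$.
\end{lemma}

\begin{proof}
Write $v^{h_K}=(\pi)$. In $\varprojlim G_c$ this ideal has the same class as $\pi^{-1}\in\prod_{p\in S}U_{p,0}$. Since $\pi/\bar\pi$ is not a root of unity, $\pi$ has infinite order in each factor. By \eqref{cyclic} and the Chinese remainder theorem, the closed subgroup generated by $v$ contains the image of $\prod_{p\in S}U_{p,n}$ for some $n\ge2$. The restriction of $\chi$ to $U_{p,n}$ then has $p$-power order dividing $\ell^2-1$. So $\chi$ is trivial on $U_{p,n+m(\F_\ell)}$.
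\end{proof}

Consider the condition
\begin{equation}\label{loc}
H^0(K_v,E[\ell]\otimes\chi^{\pm1})=0\qquad\text{for all }v\mid N.
\end{equation}
At $v\mid N^-$ it always holds. Indeed $\chi(v)=1$, and $E(K_v)[\ell]=0$ by Tate's uniformisation and Assumption \ref{ass}. If it fails at $v\mid N^+$, then $\chi(v)^{\pm1}$ is an eigenvalue of an element of $\GL_2(\F_\ell)$, and Lemma \ref{frob} applies. Thus \eqref{loc} holds once $c$ exceeds a bound which depends on $\ell$ only through $m(\F_\ell)$. By local duality and the Euler characteristic formula, \eqref{loc} implies that $H^1(H_v,E[\ell])^\chi=0$ for $v\mid N$.

\subsection{Descent}
We use the following two constructions. In both, $q\nmid ND\ell c$ is a prime inert in $K$, so that $q\mathcal O_K$ splits completely in $H$. Both provide a class $\kappa(q)\in H^1(H,E[\ell])$ which satisfies the Selmer condition at every place not dividing $Nq$. We write $\partial\kappa(q)$ for its image in $H^1(H_q,E)[\ell]$.
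\begin{itemize}
\item \emph{Definite case.} Suppose that $\ell\nmid q^2-1$ and $a_q(E)\equiv\pm(q+1)\pmod\ell$. Then $H^1(H_q,E)[\ell]\simeq\F_\ell[G_c]$, and $\partial\kappa(q)$ is a unit multiple of $\sum_t\varphi_E(ta_c)t^{\pm1}$, with the sign fixed by the normalisation of the reciprocity map. This is the first reciprocity law of Bertolini--Darmon \cite[Theorem 4.1]{BD2}, established for ring class fields in \cite[\S\S7--9]{LV}. The further conditions of \cite{LV}, on the special value and on local torsion at $N$, serve their descent and are not needed for this statement.
\item \emph{Indefinite case.} Suppose that $q+1\equiv a_q(E)\equiv0\pmod\ell$. Then $\kappa(q)$ is Kolyvagin's class, and a $G_c$-equivariant isomorphism $E(H_q)/\ell\simeq H^1(H_q,E)[\ell]$ carries $y_c$ to $\partial\kappa(q)$. See \cite[\S6]{Gr} and \cite{BD1}.
\end{itemize}

\begin{proposition}\label{descent}
Assume \eqref{loc}, and put $\Sigma=\Sel_\ell(E/H)$.
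\begin{enumerate}
\item In the definite case, if $P(\varphi_E,\chi)$ and $P(\varphi_E,\chi^{-1})$ are non-zero in $\bar\F_\ell$, then $\Sigma^\chi=0$.
\item In the indefinite case, if $\chi^2\ne1$ and $y_\chi\ne0$, then $y_\chi$ spans $\Sigma^\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The classes in $\Sigma^\chi$ are locally trivial at $N$. Global reciprocity and local Tate duality therefore give the following statement:
\begin{itemize}
\item[$(*)$] if the $\chi^{-1}$-component of $\partial\kappa(q)$ is non-zero, then the localisation map $\Sigma^\chi\to(E(H_q)/\ell)^\chi$ is not surjective.
\end{itemize}
The target in $(*)$ is identified with $E(H_w)\otimes\bar\F_\ell$ by projection to any one prime $w\mid q$.

We choose $q$ by Chebotarev's theorem. Put $L=H(E[\ell])$. The field $H$ is solvable over $\Q$ and unramified at $\ell$, so it is linearly disjoint from $\Q(E[\ell])$. Hence $\Gal(L/H)=\GL_2(\F_\ell)$, and evaluation of cocycles gives a surjection $G_L\to\Hom(\Sigma,E[\ell])$, as in \cite[\S9]{Gr}. Let $\tau$ be a complex conjugation, let $\sigma\in G_\Q$ agree with $\tau$ on $H$, and let $h\in G_L$ have image $f$. If $q$ is large and has Frobenius element $\sigma h$, then $q$ is inert in $K$. The localisation of $s\in\Sigma$ at the corresponding prime $w$ is
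\begin{equation}\label{cheb}
s\bigl((\sigma h)^2\bigr)=s(\sigma^2)+f(s)+\sigma f(\tau s)\quad\text{in }E[\ell]/(\sigma^2-1)E[\ell].
\end{equation}
We extend this formula linearly to $\Sigma\otimes\bar\F_\ell$.

(1) Suppose that $0\ne s\in\Sigma^\chi$. Choose a sign $\epsilon$ with $s+\epsilon\tau s\ne0$, and choose $\sigma$ with eigenvalues $\epsilon$ and $2\epsilon$ on $E[\ell]$. Then $q$ satisfies the conditions of the definite construction. The target of \eqref{cheb} is a line on which $\sigma$ acts by $\epsilon$, and the right-hand side equals $s(\sigma^2)+f(s+\epsilon\tau s)$. This is non-zero for a suitable $f$, which contradicts $(*)$.

(2) Suppose that $\dim\Sigma^\chi\ge2$. Take $\sigma=\tau$, so that $q$ satisfies the conditions of the indefinite construction. By \eqref{cheb}, every $\tau$-equivariant map $\Sigma\to E[\ell]$ occurs as a localisation map. Such a map is a pair of linear forms $f^\pm:\Sigma\to\F_\ell$ with $f^\pm\circ\tau=\pm f^\pm$.

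We have $\tau\Sigma^\chi=\Sigma^{\chi^{-1}}$ and $\chi\ne\chi^{-1}$. So, for either sign, the restrictions of the forms $f^\pm$ span the dual of $\Sigma^\chi$. Choose $f^+$ with $f^+(y_\chi)\ne0$, and then $f^-$ whose restriction to $\Sigma^\chi$ is not a multiple of that of $f^+$. For the resulting $q$, the map in $(*)$ is surjective, and $\tau y_\chi$ has non-zero localisation. Up to sign and torsion, $\tau y_c$ is a $G_c$-conjugate of $y_c$ \cite[Proposition 5.3]{Gr}, and $E(H)[\ell]=0$. Hence $\tau y_\chi$ is a multiple of $y_{\chi^{-1}}$. Thus the $\chi^{-1}$-component of $\partial\kappa(q)$ is non-zero, which again contradicts $(*)$.
\end{proof}

\subsection{A control theorem}
Suppose that $E$ is ordinary at $\ell$, with reduction $\tilde E$. The following is the control argument of Mazur and Greenberg \cite{Gre}, carried out in one eigenspace.

\begin{proposition}\label{control}
Assume \eqref{loc}, and assume that $H^0(K_v,\tilde E[\ell]\otimes\chi^{\pm1})=0$ for $v\mid\ell$. Let $F$ be a $\Z_\ell$-extension or the $\Z_\ell^2$-extension of $K$. If $\Sel_\ell(E/H)^\chi=0$, then $\Sel_\ell(E/HF)^\chi=0$.
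\end{proposition}

\begin{proof}
It suffices to treat a finite layer $F'$ of $F/K$. If $\Sel_\ell(E/HF')^\chi\ne0$, it contains a non-zero class fixed by the $\ell$-group $\Gal(F'/K)$. Since $E(HF')[\ell]=0$, this class is the restriction of some $s\in H^1(K,M)$, where $M=E[\ell]\otimes\chi^{-1}$. We show that $s$ lies in $\Sel_\ell(E/H)^\chi$.

At $v\nmid N\ell$ the class $s$ is unramified, because $F'/K$ is unramified there. At $v\mid N$ the local cohomology vanishes.

Let $v\mid\ell$. Put $M^-=\tilde E[\ell]\otimes\chi^{-1}$ and $M^+=\ker(M\to M^-)$. The unramified character $M^-$ stays non-trivial over each completion $F'_w$. So $H^1(F'_w,M^-)$ has no non-zero unramified class, and $H^1(K_v,M^-)$ injects into it. Kummer classes have unramified image in the cohomology of $\tilde E[\ell]$. Therefore $s$ dies in $H^1(K_v,M^-)$, and so comes from $H^1(K_v,M^+)$.

By the same argument, the image of $H^1(K_v,M^+)$ contains $(E(H_v)/\ell)^\chi$. The latter has dimension $[K_v:\Q_\ell]+\dim H^0(K_v,M)$. On the other hand $H^2(K_v,M^+)$ is dual to $H^0(K_v,\tilde E[\ell]\otimes\chi)=0$, so $H^1(K_v,M^+)$ has at most this dimension. The two subspaces coincide, and $s$ satisfies the Selmer condition at $v$.
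\end{proof}

\section{Proofs of the main results}

Let $\mathcal L_m$ be the set of primes $\ell\notin S$ with $m(\F_\ell)\le m$. By Dirichlet's theorem its density tends to $1$ as $m\to\infty$. Hence a set of primes which meets every $\mathcal L_m$ in a finite set has density zero.

\begin{proof}[Proof of Theorem \ref{A}]
(1) Write $\varphi_E=a+\ell^{\nu_\ell}\varphi$, where $a\in\Z$ and $\varphi$ is integer-valued and non-constant modulo $\ell$. For $\chi\ne1$ we have $P(\chi)=\ell^{\nu_\ell}P(\varphi,\chi)$. If $\chi$ has order prime to $\ell$, its reduction is still primitive. Theorem \ref{main}, with $k=\F_\ell$, shows that $\ord_\ell P(\varphi,\chi)=0$ once the conductor is large.

(2) For all but finitely many $\ell$, we have $\nu_\ell=0$ and all the groups $G_c$ have order prime to $\ell$. The constant $C$ of Theorem \ref{main} is the same for all $\ell\in\mathcal L_m$. So such an $\ell$ can divide the norm of $P(\chi)$ only if $\chi$ is one of the finitely many characters of conductor at most $C$. The set in question therefore meets $\mathcal L_m$ in a finite set.
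\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Following Cornut \cite{Co}, we reduce modulo an inert prime. Choose $q\nmid ND\ell$ outside $S$ whose Frobenius in $\Gal(K(E[\ell])/\Q)$ is a complex conjugation. Then $q$ is inert in $K$, and there is a surjection $\lambda:E(\F_{q^2})\to\F_\ell$. Fix a place of $\bar\Q$ above $q$.

The Heegner point of conductor one on $X_0(N)$ has supersingular reduction. The endomorphism ring of this reduction is an Eichler order $R\supset\mathcal O_K$ of level $N$ in the definite quaternion algebra of discriminant $q$. The supersingular points of $X_0(N)(\F_{q^2})$ are thereby identified with $X_W$, for $W=\hat R^\times$. By the theory of complex multiplication, the conjugates of the Heegner point of conductor $c$ reduce to the Gross points $ta_c$, compatibly with the action of $G_c$; see \cite[\S3]{CV}. Composing the modular parametrisation with $\lambda$ gives a function $\varphi:X_W\to\F_\ell$. Reduction followed by $\lambda$ sends $y_\chi$ to a non-zero multiple of $P(\varphi,\chi^{\pm1})$. By Theorem \ref{main}, it suffices to show that $\varphi$ is not constant.

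Since $E[\ell]$ is irreducible and the parametrisation has minimal degree, $J_0(N)\to E$ is a map with connected kernel followed by an isogeny of degree prime to $\ell$. By Lang's theorem, $\lambda$ induces a non-zero map $J_0(N)(\F_{q^2})\to\F_\ell$. If $\varphi$ were constant, this map would factor through the quotient of $J_0(N)(\F_{q^2})$ by the differences of supersingular points. By a theorem of Ihara \cite{Ih} (see \cite[\S4]{Co}), this quotient is dual to the Shimura subgroup, so $T_r$ acts on it by $r+1$ for primes $r\nmid Nq$. We would get $a_r(E)\equiv r+1\pmod\ell$ for all such $r$, contrary to the irreducibility of $E[\ell]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $\ell\nmid|G_c|$, the $\chi$-eigenspaces of the groups $\Sel_\ell$ and $\Sha[\ell]$ can be computed over the ring class field whose conductor is that of $\chi$. Likewise, each group over $K[c_0]$ in the statement is the direct summand of $\Gal(K[c]/K[c_0])$-invariants in the corresponding group over $K[c]$. It therefore suffices to show that the $\chi$-eigenspaces vanish for all but finitely many primitive $\chi$. We then take for $c_0$ a common multiple of the exceptional conductors.

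Condition \eqref{loc} holds for all but finitely many $\chi$. In the definite case, $\nu_\ell=0$, so Theorem \ref{A} and Proposition \ref{descent} give $\Sel_\ell(E/K[c])^\chi=0$ for all but finitely many $\chi$. In the indefinite case, only finitely many $\chi$ satisfy $\chi^2=1$. Theorem \ref{B} and Proposition \ref{descent} then show that, with finitely many exceptions, this eigenspace is spanned by $y_\chi$, so that $\Sha(E/K[c])[\ell]^\chi=0$. This proves (1) and the first assertion of (2).

For the second assertion of (2), note that $E$ has a prime of multiplicative reduction, and hence no complex multiplication. By Theorem \ref{A}, only finitely many $\chi\in\Xi_S$ have $P(\chi)=0$. Let $c_0$ be a common multiple of their conductors. The hypotheses of Proposition \ref{descent}(1) hold for all large $\ell\in\mathcal L_m$ once the conductor of $\chi$ exceeds a bound depending only on $m$. For each of the finitely many remaining $\chi$ with $P(\chi)\ne0$ they hold for all large $\ell$, because $E(K[c]_w)$ has finite torsion for $w\mid N$. So $c_0$ fails for only finitely many primes in each $\mathcal L_m$.

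For (3), Frobenius at $\ell$ acts on $\tilde E[\ell]$ by $a_\ell(E)\in\F_\ell^\times$. If $\ell$ splits in $K$, the hypothesis of Proposition \ref{control} at $\ell$ holds for all but finitely many $\chi$ by Lemma \ref{frob}. If $\ell$ is inert, it holds for all $\chi$, since $\chi(\ell\mathcal O_K)=1$ and $a_\ell(E)^2\ne1$ in $\F_\ell$. Proposition \ref{control} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
For a finite set $S$ of primes not dividing $ND$, let $K_S$ be the compositum of the anticyclotomic $\Z_p$-extensions for $p\in S$. The finite order characters of $\Gal(K_S/K)$ lie in $\Xi_S$. Call $S$ \emph{good} if $P(\chi)\ne0$ for all of them. The empty set is good by \eqref{GW}. We show that every good set can be enlarged.

Let $S$ be good. Since $E$ has no complex multiplication, the primes with $a_\ell(E)\in\{0,\pm1\}$ have density zero \cite{Se}. By Theorem \ref{A}(2) there is thus an inert prime $\ell\ge7$, outside $S$ and prime to $N$, which divides the norm of no $P(\chi)$ as above and for which $a=a_\ell(E)\notin\{0,\pm1\}$. By the Hasse bound, $a(a^2-1)$ is prime to $\ell$.

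A character of $\Gal(K_{S\cup\{\ell\}}/K)$ has the form $\chi\chi'$, where $\chi$ is as above and $\chi'$ has $\ell$-power order and conductor $\ell^n$. Let $c$ be the conductor of $\chi$. We work modulo a prime above $\ell$, so that $\chi'\equiv1$. If $n=0$ then $P(\chi\chi')\equiv P(\chi)\not\equiv0$. If $n\ge1$, then $U_{\ell,0}/U_{\ell,n}$ acts simply transitively on the sphere of radius $n$ in the tree at $\ell$. Hence
\[
[\mathcal O_c^\times:\Z^\times]\,P(\chi\chi')\equiv b_nP(\chi),
\]
where $b_n$ is the eigenvalue on $\varphi_E$ of summation over that sphere. We have $b_1=a$, $b_2=a^2-\ell-1$, and $b_{n+1}=ab_n-\ell b_{n-1}$ for $n\ge2$. So every $b_n$ is prime to $\ell$, and $S\cup\{\ell\}$ is good.

Let $T$ be the union of a strictly increasing chain of good sets. The non-vanishing of the $L$-values follows from \eqref{GW}. Applying Proposition \ref{descent}(1) to each character with a large auxiliary prime shows that $E$ has rank zero over every finite subextension of $K_T$. Finally, $K_T/K$ is abelian, so $E(K_T)$ has finite torsion by Serre's open image theorem.
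\end{proof}

\end{document}
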